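\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\oset}[1]{\langle #1\rangle}
\DeclareMathOperator{\bhom}{\mathbf{hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{Differentiation of Higher Lie Groupoids:\\ A Short Proof of Representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that \v{S}evera's 1-jet of a Lie \(n\)-groupoid is
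representable, hence an NQ-manifold. The 1-jet can be computed without the
zeroth face maps. The remaining simplicial operators are linearised, in all
dimensions at once, by a closed formula, and the coordinates of the 1-jet are
then read off. The proof identifies the 1-jet globally with the shifted tangent
complex. It uses no horn spaces and no induction over skeleta.
\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the proof of the differentiation theorem in
Li's thesis~\cite[Theorem~8.28]{Li}, which assigns a higher Lie algebroid to
every higher Lie groupoid. The theorems of~\cite{Li} on actions and bibundles of
2-groupoids are independent of it and are not discussed here.

\subsection{Differentiation of higher Lie groupoids}

Let \(D\) be the odd line and \(P\) the nerve of its pair groupoid.
\v{S}evera~\cite{Severa} proposed to differentiate a Lie \(n\)-groupoid \(X\) by
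forming the space \(\bhom(P,X)\) of simplicial maps \(P\to X\). For a Lie group
this gives the shifted Lie algebra. In general it is a presheaf on
supermanifolds, and the problem is to show that it is a supermanifold.

The arguments in~\cite[Appendix]{Severa} and~\cite[Section~8.3]{Li} build a map
\(P\to X\) one dimension at a time by filling horns. The difficulty is to show
that the conditions imposed by the faces and the degeneracies are compatible. Li,
Ryvkin, Wessel, and Zhu~\cite{LRWZ} reported a gap in~\cite[Lemma~8.34]{Li} and
gave a complete proof, using connections and jet bundles. They also identified
the result with the tangent complex. Dorsch~\cite{Dorsch} extended their method
to all simplicial manifolds.

Another approach goes back to Pridham~\cite{Pridham10,Pridham17}, who works with
the left adjoint of denormalisation and with \emph{almost} cosimplicial objects,
which lack the zeroth coface. Rogers~\cite{Rogers} developed it for Lie
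\(\infty\)-groups, using a formal linearisation called a PBW basis. The work
closest to ours is that of Cabrera and del~Hoyo~\cite{CdH}. They use local Kan
conditions to construct, inductively, tubular neighbourhoods that linearise all
faces and degeneracies except \(d_0\); these are called frames. They then prove
that the normalised cochains modulo a differentiating ideal form a semi-free
algebra, show that this quotient is left adjoint to denormalisation, and deduce
representability~\cite[Sections 2, 3, and 5]{CdH}.

\subsection{The method}

Our proof has three steps.
\begin{enumerate}
\item A simplicial map \(P\to X\) is the same as a family of maps
  \(g_k\colon\{0\}\times D^k\to X_k\) commuting with all degeneracies and all
  faces except \(d_0\).
\item There are vector bundle valued functions \(u_m\) on \(X_m\), vanishing on
  degenerate simplices, whose values on the faces through the vertex \(0\) are
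  fibre coordinates on \(X_k\) near \(X_0\).
\item Hence \(g\) is freely determined by \(g_0\) and by functions \(u_m g_m\)
  that vanish on degenerate simplices. Such a function has a single Taylor
  coefficient:
  \[
    u_m g_m(0,t_1,\dots,t_m)=t_1\cdots t_m\,e_m .
  \]
  Thus \(g_0,e_1,\dots,e_n\) are coordinates on \(\bhom(P,X)\).
\end{enumerate}

The theorem is not new, and neither is the idea of linearising everything except
\(d_0\). The coordinates in step~2 amount to a frame in the sense of~\cite{CdH},
and their formal counterpart is~\cite[Theorem~2.49]{Rogers}. Step~1 is an
instance of the classical d\'ecalage adjunction~\cite{Illusie,Duskin}; simplices
starting at \(0\) are also singled out in~\cite{Severa,Li}.

Our contribution is the short route through these ideas. Each \(u_m\) is chosen
independently of the others and the frame is given by one formula, so there is no
compatibility problem to solve. Step~1 then leads directly from the frame to the
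functor of points, without the differentiating ideal, its semi-freeness, or the
adjoint of denormalisation. No result of the papers above is used in the proof.

\subsection{Structure of the paper}

Section~\ref{sec:jets} recalls the definitions and states the theorem.
Section~\ref{sec:almost} contains two lemmas on almost simplicial objects. In
Section~\ref{sec:diff} we construct the coordinates and prove the theorem.
Section~\ref{sec:cases} treats Lie groups as an example and extends the result to
higher jets.

\section{Supermanifolds and 1-jets}\label{sec:jets}

In this section, we fix the notation and give the precise statement.

\subsection{Basics on supermanifolds}

Manifolds and supermanifolds are Hausdorff and second countable; their components
may have different dimensions. The underlying space of a supermanifold \(S\) is
denoted by \(|S|\), and its structure sheaf by \(C_S\). We write formulas for
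morphisms in the language of the functor of points. See~\cite{Leites} for
background. We need two elementary facts.

First, let \(E\to M\) be a vector bundle and \(f\colon S\to M\) a morphism. Put
\(E[m]=E\) for even \(m\) and \(E[m]=\Pi E\) for odd \(m\). A morphism into a
coordinate domain is given by the pullbacks of the coordinates. Therefore, the
lifts of \(f\) to \(E[m]\) are the sections of \(f^*E\) of parity \(m\).

Second, let \(\Phi\colon Z\to Z'\) be a smooth map and
\(\varphi\colon|S|\to Z\) a continuous map. Suppose that \(\Phi\) is a local
diffeomorphism at every point of the image of \(\varphi\). Then
\begin{equation}\label{eq:lift}
\parbox{0.8\textwidth}{\emph{every morphism \(S\to Z'\) with underlying map
\(\Phi\varphi\) has a unique lift through \(\Phi\) with underlying map
\(\varphi\).}}
\end{equation}
Indeed, a morphism with underlying map \(\varphi\) is a homomorphism
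\(\varphi^{-1}C_Z\to C_S\), and
\(\Phi^*\colon(\Phi\varphi)^{-1}C_{Z'}\to\varphi^{-1}C_Z\) is an isomorphism on
all stalks.

\subsection{The 1-jet of a higher Lie groupoid}

Let \(\bD\) be the category of the ordered sets \([k]=\{0,\dots,k\}\), with
cofaces \(\delta^i\) and codegeneracies \(\sigma^j\). For a simplicial object
\(Z\) and \(\alpha\colon[l]\to[k]\), we have \(Z(\alpha)\colon Z_k\to Z_l\); in
particular, \(d_i=Z(\delta^i)\) and \(s_j=Z(\sigma^j)\).

Let \(0\le n<\infty\). A simplicial manifold \(X\) is a \emph{Lie \(n\)-groupoid}
if its horn maps \(X_m\to\Hom(\Lambda^m_i,X)\) are surjective submersions for
\(m\ge1\) and diffeomorphisms for \(m>n\); see~\cite{Henriques}. We shall only
use that, for \(m>n\), a point of \(X_m\) is determined by its faces
\(d_1,\dots,d_m\).

Let \(D=\bR^{0|1}\). The simplicial supermanifold \(P\) is given by
\[
P_k=D^{k+1},\qquad
P(\alpha)(t_0,\dots,t_k)=(t_{\alpha(0)},\dots,t_{\alpha(l)}).
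\]
The monoid \(D^D\cong\bR^{1|1}\) of maps \(t\mapsto rt+\eta\) acts on \(P\)
diagonally.

\begin{definition}[\cite{Severa,Li}]
The \emph{1-jet} \(\bhom(P,X)\) is the presheaf whose \(T\)-points, for a
supermanifold \(T\), are the simplicial morphisms \(P\times T\to X\). The monoid
\(D^D\) acts on it by precomposition. An \emph{NQ-manifold} is a supermanifold
with a \(D^D\)-action for which \(r=-1\), \(\eta=0\) gives the parity involution.
\end{definition}

Put \(M=X_0\), and let \(\varepsilon\colon M\to X_k\) be the total degeneracy.
The terms of the \emph{tangent complex} of \(X\) in positive degrees are
\[
E_m=\bigcap_{i=1}^m\ker\bigl(Td_i\colon
\varepsilon^*TX_m\to\varepsilon^*TX_{m-1}\bigr),\qquad m\ge1 .
\]

\begin{theorem}\label{thm:main}
For a Lie \(n\)-groupoid \(X\), the \(E_m\) are vector bundles over \(M\), and
there is an isomorphism of presheaves
\[
\bhom(P,X)\cong E_1[1]\times_M\dots\times_M E_n[n]
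\]
under which \(r\in\bR\subset D^D\) fixes \(M\) and multiplies \(E_m[m]\) by
\(r^m\). In particular, the 1-jet is representable, and it is an NQ-manifold.
\end{theorem}

\section{Almost simplicial objects}\label{sec:almost}

We now forget the zeroth face. Both lemmas in this section are forms of classical
facts, and we include their proofs.

Let \(\bD_0\subset\bD\) be the subcategory of maps with \(\alpha(0)=0\). It
contains all \(\sigma^j\), and all \(\delta^i\) with \(i\ge1\). An \emph{almost
simplicial object} is a contravariant functor on \(\bD_0\).

Put \(\oset{k}=\{1,\dots,k\}\). For \(I\subset\oset{k}\), let
\(\iota_I\colon[|I|]\to[k]\) be the injection with image \(\{0\}\cup I\). These
are all the injections in \(\bD_0\). For an almost simplicial object \(Z\), we
write \(p_I=Z(\iota_I)\colon Z_k\to Z_{|I|}\).

For \(\alpha\colon[l]\to[k]\) in \(\bD\), define
\(\alpha^+\colon[l+1]\to[k+1]\) by \(\alpha^+(0)=0\) and
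\(\alpha^+(i+1)=\alpha(i)+1\). Then \(\alpha^+\) lies in \(\bD_0\), and
\begin{equation}\label{eq:plus}
\alpha^+\delta^0=\delta^0\alpha\quad\text{for all }\alpha,\qquad\qquad
\sigma^0\alpha^+=\alpha\sigma^0\quad\text{for }\alpha\text{ in }\bD_0 .
\end{equation}

\subsection{The Dold--Kan decomposition}

Let \(V\) be a covariant functor from \(\bD_0\) to vector spaces. We write
\(V^k=V([k])\), \(\alpha_*=V(\alpha)\), and
\[
N^mV=\bigcap_{0\le j<m}\ker\bigl(\sigma^j_*\colon V^m\to V^{m-1}\bigr),
\qquad N^0V=V^0 .
\]

\begin{lemma}\label{lem:DK}
The maps \((\iota_I)_*\) induce an isomorphism
\(\bigoplus_{I\subset\oset{k}}N^{|I|}V\cong V^k\).
\end{lemma}

\begin{proof}
We use induction on \(k\), for all \(V\) at once. The case \(k=0\) is trivial.
Put \(K^l=\ker(\sigma^0_*\colon V^{l+1}\to V^l)\). By~\eqref{eq:plus}, \(K\) is a
functor on \(\bD_0\), where \(\alpha\) acts by \(\alpha^+_*\). Since
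\((\sigma^j)^+=\sigma^{j+1}\), we have \(N^mK=N^{m+1}V\). For \(k\ge1\), the
identity \(\sigma^0\delta^1=\id\) shows that \(\delta^1_*\) is injective and that
\[
V^k=\delta^1_*V^{k-1}\oplus K^{k-1}.
\]
Apply the inductive hypothesis to \(V^{k-1}\) and \(K^{k-1}\). As \(J\) runs over
the subsets of \(\oset{k-1}\), the maps \(\delta^1\iota_J\) run over the
\(\iota_I\) with \(1\notin I\), and the maps \(\iota_J^+\) run over the
\(\iota_I\) with \(1\in I\). This gives the claim.
\end{proof}

\subsection{Removing the zeroth face}

For a supermanifold \(T\), the subspaces
\(Y_k=\{0\}\times D^k\times T\subset P_k\times T\) form an almost simplicial
supermanifold \(Y\) with \(Y_0=T\).

\begin{lemma}\label{lem:dec}
Every almost simplicial morphism \(g\colon Y\to X\) extends uniquely to a
simplicial morphism \(G\colon P\times T\to X\).
\end{lemma}

\begin{proof}
We omit the parameter in \(T\). For \(t=(t_0,\dots,t_k)\) we have
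\(t=d_0(0,t)\), so the only possible extension is
\begin{equation}\label{eq:G}
G_k(t)=d_0\,g_{k+1}(0,t).
\end{equation}
This formula defines a simplicial morphism, since for every
\(\alpha\colon[l]\to[k]\) in \(\bD\), \eqref{eq:plus} gives
\[
X(\alpha)G_k(t)=d_0X(\alpha^+)g_{k+1}(0,t)
=d_0\,g_{l+1}(0,P(\alpha)t)=G_l(P(\alpha)t).
\]
If \(t_0=0\), then \((0,t)=s_0t\), and so \(G_k(t)=d_0s_0g_k(t)=g_k(t)\).
\end{proof}

\section{Differentiation of higher Lie groupoids}\label{sec:diff}

In this section, we linearise \(X\) as an almost simplicial manifold and deduce
Theorem~\ref{thm:main}. Until Corollary~\ref{cor:vanish}, \(X\) may be any
simplicial manifold.

\subsection{The tangent complex}

We regard \(X_k\) as a space over \(M\) by the zeroth vertex map
\(v=p_\emptyset\). Since \(v\varepsilon=\id\), the map \(v\) is a submersion
along \(\varepsilon(M)\), and \(\nu_k=\varepsilon^*\ker Tv\) is a vector bundle
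over \(M\). For \(\alpha\) in \(\bD_0\), the map \(X(\alpha)\) commutes with
\(v\) and \(\varepsilon\), so the \(\nu_k\) form an almost simplicial vector
bundle. Note that \(\nu_0=0\), and that \(E_m\subset\nu_m\) because \(v=vd_m\).

\begin{lemma}\label{lem:E}
Let \(x\in M\) and \(V^k=\nu_{k,x}^*\). For \(m\ge1\), restriction is an
isomorphism \(N^mV\to E_{m,x}^*\). Moreover, \(E_m\) is a vector bundle.
\end{lemma}

\begin{proof}
The annihilator of \(E_{m,x}\) in \(V^m\) is \(\sum_{i=1}^m\delta^i_*V^{m-1}\).
In the decomposition of Lemma~\ref{lem:DK}, the subspace \(\delta^i_*V^{m-1}\) is
the sum of the summands with \(i\notin I\). Thus the annihilator is a complement
of \(N^mV\), which proves the first claim. It follows that
\(\dim\nu_{k,x}=\sum_{m=1}^k\binom{k}{m}\dim E_{m,x}\). By induction on \(k\),
the dimension of \(E_{k,x}\) is locally constant in \(x\). Hence \(E_k\), the
kernel of a bundle map, is a subbundle.
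\end{proof}

\subsection{Coordinates near the base}

Define vector bundles over \(M\) by
\[
L_k=\bigoplus_{\emptyset\ne I\subset\oset{k}}E_{|I|};
\]
thus \(L_0=M\). For \(\alpha\colon[l]\to[k]\) in \(\bD_0\), let
\(L(\alpha)\colon L_k\to L_l\) be the bundle map with components
\[
(L(\alpha)e)_I=
\begin{cases}
e_{\alpha(I)}&\text{if }\alpha\iota_I\text{ is injective},\\
0&\text{otherwise}.
\end{cases}
\]

\begin{definition}
Let \(Z\) be an almost simplicial supermanifold over \(M\). A \emph{normalised
family} on \(Z\) is a sequence of morphisms \(w_m\colon Z_m\to E_m\) over \(M\),
for \(m\ge1\), such that \(w_ms_j=0\) for all \(j\). It defines morphisms over
\(M\)
\[
\widehat w_k=(w_{|I|}\,p_I)_{I}\colon Z_k\to L_k,\qquad k\ge0 .
\]
\end{definition}

Every normalised family satisfies
\begin{equation}\label{eq:natural}
\widehat w_l\,Z(\alpha)=L(\alpha)\,\widehat w_k
\qquad\text{for }\alpha\colon[l]\to[k]\text{ in }\bD_0 .
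\end{equation}
Indeed, the \(I\)-component of the left hand side is
\(w_{|I|}Z(\alpha\iota_I)\). If \(\alpha\iota_I\) is injective, it equals
\(\iota_{\alpha(I)}\). Otherwise, \(Z(\alpha\iota_I)\) factors through some
\(s_j\), and the component vanishes.

\begin{lemma}\label{lem:chart}
There is a normalised family \(u\) on \(X\) such that, for all \(k\), the map
\(\widehat u_k\colon X_k\to L_k\) is a local diffeomorphism at every point of
\(\varepsilon(M)\). It sends \(\varepsilon(M)\) to the zero section.
\end{lemma}

\begin{proof}
For a vector bundle \(E\) and a map \(h\colon X_k\to E\) over \(M\), let
\(h'\colon\nu_k\to E\) be its derivative along the fibres of \(v\) at
\(\varepsilon(M)\).

Fix \(m\ge1\). Choose a bundle projection \(\nu_m\to E_m\), and a map
\(h\colon X_m\to E_m\) over \(M\) such that \(h'\) is this projection. To obtain
\(h\), use charts in which \(v\) is a projection and \(\varepsilon\) is its zero
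section, take the fibrewise linear maps with the required derivative, and glue
them with the zero map on \(X_m\setminus\varepsilon(M)\) by a partition of unity.
All these maps vanish on \(\varepsilon(M)\), so gluing does not change the
derivative.

Apply Lemma~\ref{lem:DK} to the vector spaces \(W^k\) of maps \(X_k\to E_m\) over
\(M\). We get
\[
h=u_m+\sum_{I\subsetneq\oset{m}}h_I\,p_I,\qquad u_ms_j=0\quad\text{for all }j.
\]
Each \(p_I\) in the sum factors through some \(d_i\) with \(i\ge1\), so its
derivative vanishes on \(E_m\). Hence \(u_m'\) is the identity on \(E_m\). This
defines a normalised family \(u\). Since \(\varepsilon\colon M\to X_m\) factors
through \(s_0\), the maps \(\widehat u_k\) vanish on \(\varepsilon(M)\).

Now fix \(x\in M\), and let \(V\) be as in Lemma~\ref{lem:E}. The transpose of
\(u_m'\) maps \(E_{m,x}^*\) into \(N^mV\) and is a right inverse of the
restriction map. By Lemma~\ref{lem:E}, it is an isomorphism
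\(E_{m,x}^*\cong N^mV\). Under these isomorphisms, the transpose of
\((\widehat u_k)'\) at \(x\) becomes
\[
\sum_I(\iota_I)_*\colon
\bigoplus_{\emptyset\ne I\subset\oset{k}}N^{|I|}V\to V^k .
\]
This is bijective by Lemma~\ref{lem:DK}, because \(N^0V=0\). Since
\(\widehat u_k\) is a map over \(M\), its full derivative at \(\varepsilon(x)\)
is bijective too, and the inverse function theorem applies.
\end{proof}

\begin{corollary}\label{cor:vanish}
If \(X\) is a Lie \(n\)-groupoid, then \(E_m=0\) for \(m>n\).
\end{corollary}

\begin{proof}
For small \(e\in E_{m,x}\), there is \(y\in X_m\) close to \(\varepsilon(x)\)
such that \(\widehat u_m(y)\) has component \(e\) at \(I=\oset{m}\) and no other
non-zero component. For \(i\ge1\), \eqref{eq:natural} shows that
\(\widehat u_{m-1}(d_iy)\) is the zero vector at \(x\). As \(d_iy\) is close to
\(\varepsilon(x)\), we get \(d_iy=\varepsilon(x)\). Thus \(y\) and
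\(\varepsilon(x)\) fill the same horn \(\Lambda^m_0\). Hence they are equal, and
\(e=0\).
\end{proof}

\subsection{Proof of the theorem}

Fix \(u\) as in Lemma~\ref{lem:chart}, and let \(T\) be a supermanifold. By
Lemma~\ref{lem:dec}, the \(T\)-points of \(\bhom(P,X)\) are the almost simplicial
morphisms \(g\colon Y\to X\). All \(Y_k\) have underlying space \(|T|\), and all
\(Y(\alpha)\) induce the identity on it. A morphism \(f\colon T\to M\) makes
\(Y\) an object over \(M\) by \(f\pr_T\).

\begin{lemma}\label{lem:free}
The assignment \(g\mapsto(g_0,(u_mg_m)_{m\ge1})\) is a bijection from almost
simplicial morphisms \(Y\to X\) to pairs \((f,w)\), where \(f\colon T\to M\) is a
morphism and \(w\) is a normalised family on \(Y\) over \(f\pr_T\).
\end{lemma}

\begin{proof}
Given \(g\), put \(f=g_0\) and \(w_m=u_mg_m\). Since \(g\) commutes with \(v\)
and all \(s_j\), the family \(w\) lies over \(f\pr_T\) and is normalised. Since
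\(g\) commutes with \(\varepsilon\) and all \(p_I\), we have
\begin{equation}\label{eq:g}
|g_k|=\varepsilon|f|,\qquad\widehat u_k\,g_k=\widehat w_k .
\end{equation}

Conversely, let \((f,w)\) be given. Each \(w_m\) vanishes on the image of
\(\varepsilon\colon Y_0\to Y_m\), so the underlying map of \(\widehat w_k\) is
\(|f|\) followed by the zero section. By Lemma~\ref{lem:chart}
and~\eqref{eq:lift}, there is exactly one \(g_k\) satisfying~\eqref{eq:g}. In
particular, \(g_0=f\), and the top component gives \(u_mg_m=w_m\). It remains to
check that \(X(\alpha)g_k=g_lY(\alpha)\) for \(\alpha\colon[l]\to[k]\) in
\(\bD_0\). Both sides have underlying map \(\varepsilon|f|\).
Applying~\eqref{eq:natural} to \(u\) and to \(w\), we find
\[
\widehat u_lX(\alpha)g_k=L(\alpha)\widehat u_kg_k=L(\alpha)\widehat w_k
=\widehat w_lY(\alpha)=\widehat u_lg_lY(\alpha).
\]
The uniqueness in~\eqref{eq:lift} finishes the proof.
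\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to describe the normalised families on \(Y\). Use the odd coordinates
\(\theta_i=t_i-t_{i-1}\), \(1\le i\le m\), on \(\{0\}\times D^m\), where
\(t_0=0\). A morphism \(w_m\colon Y_m\to E_m\) over \(f\pr_T\) has a unique
expansion
\[
w_m=\sum_{J\subset\oset{m}}\Bigl(\prod_{i\in J}\theta_i\Bigr)e_J ,
\]
where \(e_J\) is a section of \(f^*E_m\) of parity \(|J|\). The degeneracy
\(s_{i-1}\) identifies \(Y_{m-1}\) with the locus \(\theta_i=0\). So
\(w_ms_{i-1}=0\) means that \(e_J=0\) whenever \(i\notin J\). Therefore, \(w\) is
normalised if and only if
\begin{equation}\label{eq:top}
w_m=\theta_1\cdots\theta_m\,e_m=t_1\cdots t_m\,e_m\qquad\text{for all }m\ge1,
\end{equation}
with arbitrary sections \(e_m\) of \(f^*E_m\) of parity \(m\). By
Corollary~\ref{cor:vanish}, only \(m\le n\) occur. The tuples
\((f,e_1,\dots,e_n)\) are precisely the \(T\)-points of
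\(E_1[1]\times_M\dots\times_ME_n[n]\). All bijections above are natural in \(T\),
so this supermanifold represents \(\bhom(P,X)\).

By the Yoneda Lemma, it inherits the action of \(D^D\). The scaling
\(t\mapsto rt\) preserves \(Y\) and fixes \(f\). By~\eqref{eq:top}, it multiplies
\(e_m\) by \(r^m\). For \(r=-1\), it fixes the even coordinates and negates the
odd ones, so it is the parity involution.
\end{proof}

\begin{remark}\label{rem:Q}
The zeroth face enters only through the vector field \(Q\), which generates the
translations \(t\mapsto t+\eta\). By~\eqref{eq:G}, translation by \(\eta\)
replaces \(f\) by \(d_0g_1(0,\eta)\), and \(w_m\) by
\(u_md_0\,g_{m+1}(0,\eta,t_1+\eta,\dots,t_m+\eta)\).
\end{remark}

\section{An example and two extensions}\label{sec:cases}

We illustrate the coordinates for Lie groups, and then record what else the proof
gives.

\subsection{Lie groups}

Let \(X\) be the nerve of a Lie group \(H\) with Lie algebra \(\mathfrak h\).
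Then \(E_1=\mathfrak h\), and we may take \(u_1=\log\) near the unit. Near the
unit, the coordinates of Lemma~\ref{lem:chart} are
\[
\widehat u_k(h_1,\dots,h_k)
=\bigl(\log h_1,\ \log(h_1h_2),\ \dots,\ \log(h_1\cdots h_k)\bigr).
\]
Let \((b_a)\) be a basis of \(\mathfrak h\). The \(T\)-point with odd coordinate
\(e_1=\xi=\sum_a\xi^ab_a\) is given by \(g_1(0,t)=\exp(t\xi)\), and hence by
\(G_1(t_0,t_1)=\exp(-t_0\xi)\exp(t_1\xi)\). Since \(\eta^2=(t+\eta)^2=0\), the
Baker--Campbell--Hausdorff formula yields
\[
\log G_1(\eta,t+\eta)
=t\Bigl(\xi-\frac12\,\eta\sum_{a,c}\xi^a\xi^c[b_a,b_c]\Bigr).
\]
Thus \(Q\) is the Chevalley--Eilenberg differential, in agreement
with~\cite[Section~8.4]{Li}.

\subsection{Arbitrary simplicial manifolds}

The horn filling conditions were used only in Corollary~\ref{cor:vanish}. For any
simplicial manifold, the proof therefore identifies \(\bhom(P,X)\) with the fibre
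product over \(M\) of the presheaves \(E_m[m]\), \(m\ge1\). This is a
supermanifold as soon as \(E_m=0\) for all large \(m\).
Compare~\cite{Dorsch,CdH}.

\subsection{Higher jets}

\v{S}evera also considers the \(q\)-jet of \(X\), which is defined with
\(\bR^{0|q}\) in place of \(D\). The proofs of Lemmas~\ref{lem:dec}
and~\ref{lem:free} apply unchanged, since \(\bR^{0|q}\) also has a single
underlying point. Now each \(\theta_i\) is a \(q\)-tuple of odd coordinates. Let
\(\mathfrak m\) be the augmentation ideal of the Grassmann algebra on \(q\)
generators. A function of \(\theta_1,\dots,\theta_m\) vanishes on every locus
\(\theta_i=0\) if and only if it lies in \(\mathfrak m^{\otimes m}\). Hence the
\(q\)-jet of a Lie \(n\)-groupoid is represented by the total space of the super
vector bundle \(\bigoplus_{m=1}^n\mathfrak m^{\otimes m}\otimes E_m\) over \(M\).

\end{document}
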